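\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}^*}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{constr}[lemma]{Construction}
\numberwithin{equation}{section}

\title{Rank one local systems on Milnor fibers}
\author{Claude}
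\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which varieties occur as irreducible components of the cohomology jump loci of rank one local systems on Milnor fibers of complex polynomials. Every component is the product of a torsion point, a subtorus, and a closed subset of a certain torus of weight zero. This strengthens a theorem of Budur and Rubi\'o. Conversely, every irreducible subvariety of a torus defined over $\ov\QQ$ occurs for some reduced polynomial, so the linearity theorem of Budur and Wang for complements of analytic germs does not extend to Milnor fibers. Linearity already fails in degree one for a union of nine smooth surfaces in $\CC^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank one local systems on a connected space $X$ of finite homotopy type form an algebraic group $\TT(X)=\Hom(H_1(X,\ZZ),\CC^\times)$. Their cohomology is recorded by the \emph{jump loci}
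\[
  \Sigma^i_k(X)=\{L\in\TT(X)\,:\,\dim H^i(X,L)\geq k\}.
\]
Call a closed subset of $\TT(X)$ \emph{linear} if it is a finite union of translates of subtori by torsion points. Work of Green and Lazarsfeld \cite{GL}, Simpson \cite{Simpson}, and Arapura \cite{Arapura} led to the theorem that the jump loci are linear if $X$ is a smooth quasi-projective variety \cite{BWqp} or a compact K\"ahler manifold \cite{WangKahler}. Esnault and Kerz \cite{EK} proved the same for singular varieties with $W_0H^1(X,\QQ)=0$, where $W$ is the weight filtration; see also \cite{Lerer}. In the local setting, Budur and Wang \cite[Theorem~1.1]{BWgerm} proved linearity for the complement of an analytic germ in a small ball in $\CC^n$, which generalizes the Monodromy Theorem. No such statement holds for finite CW complexes \cite{WangExamples}, or for links of isolated singularities, whose fundamental groups are arbitrary finitely presented groups \cite{KK}.

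The other basic space attached to a function germ $f\colon(\CC^n,0)\to(\CC,0)$ is its Milnor fiber
\[
  F=\{x\in\CC^n\,:\,|x|<\eps,\ f(x)=t\},\qquad 0<t\ll\eps\ll1.
\]
Its jump loci are linear in the familiar cases. If the singularity is isolated, then $F$ is a bouquet of spheres. If $f$ is weighted homogeneous with positive weights, then $F$ has the homotopy type of a smooth affine variety. If $f=\sum y_jg_j(x)$, then $F$ has the homotopy type of the complement of the germ $\{g=0\}$, as shown by Fern\'andez de Bobadilla \cite{FdB}, so the theorem of Budur and Wang is a statement about a special class of Milnor fibers. For general $f$, the best result we know of is due to Budur and Rubi\'o \cite[Theorem~1.3]{BR}: if $F$ is connected and $W_0H^1(F,\QQ)=0$, then the components of $\Sigma^i_k(F)$ \emph{passing through the trivial local system} are subtori. This leaves open what the other components are, and whether the condition on weights is needed.

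In this article we answer both questions. We work with polynomials, to which all holomorphic function germs are topologically equivalent \cite{BPR}.

We begin with an example. Consider the polynomial in three variables
\begin{equation}\label{eqn:example}
  f=sy\,(x-sy)\big((x-s^5y)^2-s^{18}y^2\big)\big((x-s^7y)^2-s^{22}y^2\big)\big((x-2s^7y)^2-s^{22}y^2\big).
\end{equation}
It is homogeneous in $(x,y)$, so its Milnor fiber has the homotopy type of the total space of the family of curves $\{f(s,\cdot,\cdot)=1\}$ over a small punctured disc. The semistable reduction of this family at $s=0$ has a dual graph with cycles, and every local system on the graph pulls back to $F$. The first cohomology of the pullback is governed by a twisted Laplacian on the graph. Along a suitable one-parameter subgroup $\{L_t\}$ of $\TT(F)$, it jumps exactly at $t=1$ and at $t=7\pm4\sqrt3$. The last two numbers are not roots of unity.

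To state the general result, let $\Delta$ be the dual complex of the preimage of the origin in a semistable model of $f$ (Construction~\ref{constr:model}). The identity component of $H^1(\Delta,\CC^\times)$ is a subtorus $T_0\subseteq\TT(F)$, which we call the \emph{weight zero torus}. It is trivial if $W_0H^1(F,\QQ)=0$. Our main theorem says that $T_0$ is the only source of nonlinearity, and that the nonlinearity can be arbitrary.

\begin{thm}\label{thm:main}
\begin{enumerate}[(a)]
\item \emph{(Structure Theorem~\ref{thm:structure})} Let $f$ be a complex polynomial with connected Milnor fiber $F$. Every irreducible component of $\Sigma^i_k(F)$ has the form
\[
  \chi\cdot S\cdot W,
\]
where $\chi$ is a torsion point, $S$ is a subtorus, and $W$ is a closed subset of $T_0$. In particular, if $W_0H^1(F,\QQ)=0$, then all the loci $\Sigma^i_k(F)$ are linear.
\item \emph{(Realization Theorem~\ref{thm:realization}, Corollary~\ref{cor:every})} Let $V\subseteq(\CC^\times)^r$ be an irreducible closed subvariety defined over $\ov\QQ$. There exist a reduced polynomial with Milnor fiber $F$, an integer $i$, and an embedding of groups $(\CC^\times)^r\hookrightarrow\TT(F)$ such that a torsion translate of $V$ is an irreducible component of $\Sigma^i_1(F)$.
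\item \emph{(Theorem~\ref{thm:surface}, Corollary~\ref{cor:surface})} For the polynomial \eqref{eqn:example}, some $\Sigma^1_k(F)$ is not linear. There is also a reduced polynomial in three variables for which some $\Sigma^1_k(F)$ has a component that is not a translate of a subtorus.
\end{enumerate}
\end{thm}

Jump loci are defined over $\QQ$, so the condition on $V$ in (b) is necessary.

The proof of (a) follows the $p$-adic method of Esnault and Kerz \cite{EK}, which is based on Bogomolov's homotheties. The Milnor fiber is not an algebraic variety, and we obtain the required Galois action from its logarithmic model and the comparison theorem of Kato and Nakayama \cite{KN}. The additional point is the treatment of the directions of weight zero, on which the Galois group acts trivially.

For (b), we encode $V$ as the degeneracy locus of a pencil of integer matrices. We then realize this pencil as a Mayer--Vietoris map for a smooth complete intersection inside a Milnor ball. This is possible because the coordinates on the ball are bounded, so that an equation $\beta=u\alpha$ in a new variable $u$ imposes the \emph{inequality} $|\beta|<\eps|\alpha|$. The homology of the complete intersection is then transferred to a Milnor fiber by a variant of the construction of \cite{FdB}.

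\section{Preliminaries}\label{s:prelim}

Throughout, $f$ is a nonconstant polynomial with $f(0)=0$, and Milnor fibers are taken at the origin. We regard $\TT(X)$ and $\Sigma^i_k(X)$ as varieties over $\QQ$ when convenient. Recall that $H^i(X,L^{-1})$ is dual to $H_i(X,L)$. A local system and its pullbacks are denoted by the same letter.

\subsection{Partially homogeneous polynomials}

We shall use Hardt's theorem \cite[Theorem~9.3.2]{BCR}: a continuous semialgebraic map is a trivial bundle over each member of some finite semialgebraic partition of its target.

\begin{lemma}\label{lem:homogeneous}
Let $f(b,y)$ be a polynomial on $\CC^a\times\CC^{a'}$ which is homogeneous of degree $D\geq1$ in $y$, and let $\|\cdot\|$ be a semialgebraic norm on $\CC^a$. For all small $\eps>0$, the Milnor fiber of $f$ is homotopy equivalent to
\[
  \{(b,y)\,:\,\|b\|<\eps,\ f(b,y)=1\}.
\]
\end{lemma}

\begin{proof}
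For a semialgebraic norm $N$ on $\CC^a\times\CC^{a'}$, apply Hardt's theorem to $(N,f)\colon f^{-1}(\RR_{>0})\to\RR^2$. It shows that for all small $\eps'<\eps$, and for $t>0$ small in terms of these, the inclusion
\[
  \{N<\eps',\ f=t\}\subseteq\{N<\eps,\ f=t\}
\]
is a homotopy equivalence. The balls of any two norms are interleaved, so the homotopy type of the Milnor fiber can be computed with any such $N$. Take $N=\max(\|b\|,|y|)$. Rescaling $y$ identifies $\{N<\eps,\ f=t\}$ with $\{\|b\|<\eps,\ |y|<\eps t^{-1/D},\ f=1\}$. For small $t$, the inclusion of this set into $\{\|b\|<\eps,\ f=1\}$ is a homotopy equivalence, by Hardt's theorem applied to $|y|$.
\end{proof}

\subsection{The logarithmic model and the Galois action}\label{ss:log}

In this subsection we assume that the Milnor fiber $F$ of $f\in\CC[x_1,\ldots,x_n]$ is connected.

\begin{constr}\label{constr:model}
Blow up the origin and apply semistable reduction \cite{KKMS}. Over a neighborhood of $t=0$, we obtain for some $N\geq1$ a proper morphism
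\[
  \mathcal X\longrightarrow\{(x,t)\,:\,f(x)=t^N\}
\]
which is an isomorphism over $t\neq0$, such that $\mathcal X$ is smooth and $\mathcal X_0=\{t=0\}$ is a reduced simple normal crossings divisor. The preimage $E$ of the origin is a union of proper components $E_j$ of $\mathcal X_0$. Let $\Delta$ be the dual complex of $E$, and let $E_j^\circ$ be the intersection of $E_j$ with the smooth locus of $\mathcal X_0$.

Give $E$ the log structure induced by $\mathcal X_0\subseteq\mathcal X$. Its Kato--Nakayama space $E_{\log}$ is the preimage of $E$ in the real oriented blowup of $\mathcal X$ along the components of $\mathcal X_0$. The map $\arg t\colon E_{\log}\to\mathbf S^1$ is a fiber bundle, and its fiber is homotopy equivalent to $F$. This is A'Campo's model \cite{ACampo}, and for the rest of \S\ref{ss:log} we identify $F$ with it.
\end{constr}

The projection $F\to E$ is a homeomorphism over each $E_j^\circ$. For every abelian group $A$ we therefore have a restriction map
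\[
  \rho\colon H^1(F,A)\longrightarrow\bigoplus_jH^1(E_j^\circ,A).
\]

\begin{lemma}\label{lem:kernel}
The kernel of $\rho$ is $H^1(\Delta,A)$, embedded through $H^1(\Delta,A)\to H^1(E,A)\to H^1(F,A)$.
\end{lemma}

\begin{proof}
The preimage $F_j\subseteq F$ of $E_j$ is a manifold with corners whose interior is $E_j^\circ$. Since $\mathcal X_0$ is reduced, the fibers of $F\to E$ are connected tori. Hence the connected components of the intersections of the $F_j$ correspond to the cells of $\Delta$. The claim follows from the Mayer--Vietoris spectral sequences of the coverings $\{F_j\}$ and $\{E_j\}$.
\end{proof}

\begin{defin}
The \emph{weight zero torus} $T_0\subseteq\TT(F)$ of the chosen model is the identity component of $H^1(\Delta,\CC^\times)$.
\end{defin}

We have $H^1(\Delta,\QQ)=W_0H^1(E,\QQ)$, and the specialization map $H^1(E,\QQ)\to H^1(F,\QQ)$ is a morphism of mixed Hodge structures. Thus $T_0$ is trivial if $W_0H^1(F,\QQ)=0$.

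Fix a finitely generated field $k_0\subseteq\CC$ over which the model, and all connected components of intersections of components of $\mathcal X_0$, are defined. Set $G=\operatorname{Aut}(\CC/k_0)$.

\begin{prop}\label{prop:galois}
The group $G$ acts on the profinite completion $\widehat H$ of $H_1(F,\ZZ)$ by continuous automorphisms, and the following hold for every prime $p$.
\begin{enumerate}[(a)]
\item Let $K$ be a finite extension of $\QQ_p$. The function $L\mapsto\dim_KH^i(F,L\otimes K)$ on the group $\TT(F)(\cO_K)=\Hom_{\rm cont}(\widehat H,\cO_K^\times)$ is $G$-invariant.
\item There exist $\sigma\in G$, an element $\alpha\in\ZZ_p^\times$ of infinite order, and a decomposition
\[
  H^1(F,\QQ_p)=V_0\oplus V_1\oplus V_2,\qquad V_0=H^1(\Delta,\QQ_p),
\]
such that $\sigma$ acts on $V_j$ by $\alpha^j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E^{(r)}\to E$ be the Kummer \'etale cover obtained by extracting an $r$-th root of $t$. It is defined over $k_0$, and $E^{(r)}_{\log}$ is the pullback of $E_{\log}$ along the $r$-fold cover of the circle. Let $L$ be a local system of finite abelian groups on some $E^{(r)}_{\log}$. The groups $H^*(F,L)$ are finite, so the Wang sequences give
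\begin{equation}\label{eqn:wang}
  H^i(F,L)=\varinjlim_{r'}H^i(E^{(rr')}_{\log},L),
\end{equation}
where the $r'$ are ordered by divisibility. By \cite[Theorem~0.2(1)]{KN}, the Kummer \'etale cohomology of a constructible sheaf on an fs log scheme of finite type over $\CC$ agrees with the cohomology of the corresponding sheaf on its Kato--Nakayama space. Therefore $G$ acts on $H^1(F,A)$ for every finite abelian group $A$, functorially in $A$. This defines the action on $\widehat H$.

(a) Let $\Lambda$ be a finite ring and let $L$ be a rank one local system of $\Lambda$-modules on $F$. By \eqref{eqn:wang} and the comparison theorem for $H^1(-,\Lambda^\times)$, it comes from a Kummer \'etale sheaf on some $E^{(r)}$. Applying the same two facts to this sheaf and its conjugates, we get $H^i(F,\sigma L)\simeq H^i(F,L)$ for all $\sigma\in G$. Now (a) follows, because for $L$ over $\cO_K$ and a uniformizer $\varpi$ we have
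\[
  \dim_KH^i(F,L\otimes K)=\lim_{e\to\infty}\tfrac1e\operatorname{length}H^i(F,L/\varpi^e).
\]

(b) The log structure of $E_j^\circ$ is generated by $t$. So the colimit analogous to \eqref{eqn:wang} for $E_j^\circ$ and constant coefficients is the ordinary \'etale cohomology of $E_j^\circ$, and $\rho$ is $G$-equivariant. By Lemma~\ref{lem:kernel} and the choice of $k_0$, the group $G$ acts trivially on $V_0=\ker\rho$.

By Bogomolov's theorem \cite{Bogomolov}, the image of the Galois group of a number field acting on the $p$-adic Tate module of an abelian variety contains an open subgroup of the homotheties. By specialization, the same holds over $k_0$. Apply this to the product of an elliptic curve and the Albanese varieties of the $E_j$. We obtain $\sigma\in G$ acting on every $H^1(E_j,\QQ_p)$ by a scalar $\alpha$ of infinite order. It acts on $\QQ_p(-1)$, which is the determinant of $H^1$ of the elliptic curve, by $\alpha^2$. The residue sequences
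\[
  0\to H^1(E_j,\QQ_p)\to H^1(E_j^\circ,\QQ_p)\to\bigoplus\QQ_p(-1)
\]
show that $(\sigma-\alpha)(\sigma-\alpha^2)$ kills $H^1(F,\QQ_p)/V_0$. Since $1$, $\alpha$, $\alpha^2$ are distinct, we get the decomposition.
\end{proof}

\subsection{Polyhedral products}

Fix $n\geq1$, and set $N=n+1$ and $\nu=(2N-1)n+2$. Let $K$ be a simplicial complex whose vertices lie in $[n]=\{1,\ldots,n\}$, with the empty set counted as a face. Using the maximum norm on $\CC^N$, we define
\[
  \cZ(K)=\big\{(z_v)\in(\CC^N)^n\,:\,\|z_v\|<1\text{ for all }v,\quad\{v:\|z_v\|\leq\tfrac12\}\in K\big\}.
\]
This space is homotopy equivalent, naturally in $K$, to the polyhedral product $(D^{2N},S^{2N-1})^K$. The next lemma is a special case of the decomposition in \cite{BBCG}.

\begin{lemma}\label{lem:polyhedral}
If $K$ is nonempty and connected, then $H_\nu(\cZ(K))\simeq H_1(K)$, naturally for inclusions of complexes, and $H_j(\cZ(K))=0$ for $\nu-4\leq j<\nu$.
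\end{lemma}

\begin{proof}
Give $D^{2N}$ one cell in each of the dimensions $0$, $2N-1$, $2N$. The cells of the polyhedral product are indexed by pairs $J\subseteq I\subseteq[n]$ with $J\in K$, and have dimension $(2N-1)|I|+|J|$. The cellular chain complex is a direct sum over $I$. The summands with $I\neq[n]$ lie in degrees at most $2N(n-1)<\nu-4$. The summand with $I=[n]$ is the augmented chain complex of $K$, shifted by $\nu-1$.
\end{proof}

\section{Cyclic covers and complete intersections}\label{s:covers}

\subsection{Milnor fibers mapping to a cyclic cover}\label{ss:covers}

Let $A\subseteq s\,\CC[s]$ be a set of $D-1\geq1$ polynomials. Put
\[
  q(s,x)=\prod_{a\in A}(x-a(s)),\qquad P(s,x,y)=sy\prod_{a\in A}(x-a(s)y).
\]
For small $\eps>0$, let $\DD=\{0<|s|<\eps\}$ and
\[
  C=\{(s,x,\tau)\in\DD\times\CC\times\CC^\times\,:\,\tau^D=s\,q(s,x)\}.
\]
The roots of $q(s,\cdot)$ are distinct for $s\in\DD$, so $C\to\DD$ is a fiber bundle whose fibers $C_s$ are connected open Riemann surfaces. In particular, local systems on $C$ have no homology in degrees above $2$. Since $P=y^Ds\,q(s,x/y)$, Lemma~\ref{lem:homogeneous} and the substitution $\tau=1/y$ give the following.

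\begin{lemma}\label{lem:C-is-F}
The Milnor fiber of $P$ is homotopy equivalent to $C$.
\end{lemma}

We now add variables. Let $g_1,\ldots,g_c$, where $c\geq2$, be polynomials in $b=(s,x,w)\in\CC\times\CC\times\CC^l$. Fix a semialgebraic norm on the space of $(x,w)$, and set
\[
  B=\DD\times\{\|(x,w)\|<\eps\},\qquad Z=\{b\in B\,:\,g_1(b)=\cdots=g_c(b)=0\}.
\]
We say that these data are \emph{admissible} if, for all small $\eps$, the differentials $dg_j$ are linearly independent along $Z$. Writing $(s,x',\tau')$ for the coordinates on $C$, we put
\[
  Y=Z\times_{\DD}C,\qquad\widetilde Z=\{x=x'\}\subseteq Y.
\]
Functions of the form $\sum g_jy_j$, as in the next proposition, are used in \cite{FdB}. The homological argument is of the kind known as dimensional reduction \cite[Appendix~A]{Davison}.

\begin{prop}\label{prop:gysin}
Suppose that the data are admissible, and let $F$ be the Milnor fiber of
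\begin{equation}\label{eqn:f}
  f(b,y_0,\ldots,y_c)=P\Big(s,\ xy_0+\sum_{j=1}^cg_j(b)y_j,\ y_0\Big).
\end{equation}
For small $\eps$ we have $\pi_1(F)\simeq\pi_1(C)$. For every $L\in\TT(C)$ and $i\geq4$ there is an exact sequence
\[
  H_{i+1-2c}(Y,L)\longrightarrow H_i(F,L)\longrightarrow H_{i-2c}(\widetilde Z,L)\longrightarrow H_{i-2c}(Y,L).
\]
\end{prop}

\begin{proof}
Let $M=B\times_{\DD}C$. It is homotopy equivalent to $C$ and contains $Y$ as a closed complex submanifold of codimension $c$. The polynomial $f$ is homogeneous of degree $D$ in $(y_0,\ldots,y_c)$. Apply Lemma~\ref{lem:homogeneous} and put $\tau'=1/y_0$ and $\eta_j=y_j/y_0$. This identifies $F$ up to homotopy with the manifold
\[
  F'=\Big\{(b,x',\tau',\eta)\in M\times\CC^c\,:\,x'-x=\sum g_j(b)\eta_j\Big\}.
\]
The projection $F'\to B\times\CC^c$ is a local isomorphism. Hence the preimage of $Z$ in $F'$, which is $\widetilde Z\times\CC^c$, is a closed submanifold of codimension $c$. Its complement is a bundle of affine spaces over $M\setminus Y$. Since $c\geq2$, we get $\pi_1(F')=\pi_1(M\setminus Y)=\pi_1(M)=\pi_1(C)$. The Gysin sequence for $F'$ reads
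\[
  H_i(M\setminus Y,L)\to H_i(F',L)\to H_{i-2c}(\widetilde Z,L)\to H_{i-1}(M\setminus Y,L).
\]
Finally $H_j(M,L)=0$ for $j\geq3$, so the Gysin sequence for $M$ gives $H_j(M\setminus Y,L)\simeq H_{j+1-2c}(Y,L)$ for $j\geq3$.
\end{proof}

\subsection{A cover made of two pieces}\label{ss:necks}

Fix $m\geq2$. Until the end of \S\ref{s:covers} we take $D=2m$ and
\begin{equation}\label{eqn:q}
  q(s,x)=(x^{m-1}-s^{m-1})(x^m-s^{13m}).
\end{equation}
Consider the smooth surface
\[
  X=\{(s,x,\tau)\,:\,s\in\DD,\ |x|<2\eps,\ \tau^{2m}=s\,q(s,x)\},
\]
on which $|\tau|<4\eps$. For any space over $X$, a superscript $\circ$ denotes the locus $\tau\neq0$. The inclusion $X^\circ\subseteq C$ is a homotopy equivalence. We cover $X$ by the open sets
\[
  X_+=\{|x|>\tfrac12|s|^7\},\qquad X_-=\{|x|<2|s|^7\}.
\]
For $e\in\ZZ/m$ let $\omega_e=\exp(\pi i(2e+1)/m)$.

\begin{lemma}\label{lem:pieces}
For small $\eps$, the following hold.
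\begin{enumerate}[(a)]
\item On the region $\{|s|^8\leq|x|\leq|s|^6\}\subseteq X$ we have $\tau^2/(sx)=\omega_e+O(|s|^5)$ for a unique, locally constant $e\in\ZZ/m$. We call $e$ the \emph{label}, and write $X_+\cap X_-=\bigsqcup_eX_e$ accordingly.
\item Each of $X_\pm$, $X_\pm^\circ$, and $X_e$ is homotopy equivalent over $\DD$ to the product of $\DD$ and a connected open Riemann surface.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On this region,
\[
  \big(\tau^2/(sx)\big)^m=\big((x/s)^{m-1}-1\big)\big(1-(s^{13}/x)^m\big)=-1+O(|s|^5).
\]

(b) We have
\begin{align*}
  sq&=s^{2m}\cdot z^m(z^{m-1}-1)\cdot\big(1-(s^{12}/z)^m\big)&&\text{on $X_+$, where }z=x/s,\\
  sq&=s^{14m}\cdot(1-z^m)\cdot\big(1-(s^{12}z)^{m-1}\big)&&\text{on $X_-$, where }z=x/s^{13}.
\end{align*}
In each line the last factor is close to $1$, so the first and last factors have $2m$-th roots. After rescaling $\tau$, the set $X_\pm$ becomes a subset of the product of $\DD$ with the curve $\theta^{2m}=z^m(z^{m-1}-1)$, respectively $\theta^{2m}=1-z^m$. This subset is given by bounds on $|z|$. Its branch points lie on $|z|=1$, so a radial deformation makes the bounds independent of $s$. The resulting surfaces are connected, with or without their ramification points, because the right-hand sides have simple roots. On $X_e$ we put $z=x/s^7$, and in the same way (a) identifies $X_e$ with $\DD\times\{\theta^2=z,\ \frac12<|z|<2\}$.
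\end{proof}

\begin{defin}
Let $T_m=(\CC^\times)^{\ZZ/m}/\CC^\times$. For $t=(t_e)\in T_m$, let $L_t\in\TT(X^\circ)=\TT(C)$ be the local system which has nonvanishing sections $1_\pm$ over $X_\pm^\circ$ satisfying $1_+=t_e1_-$ on $X_e$.
\end{defin}

The map $t\mapsto L_t$ identifies $T_m$ with the group of local systems which are trivial on both $X_+^\circ$ and $X_-^\circ$. The deck transformation $\tau\mapsto\exp(\pi i/m)\tau$ preserves $X_\pm$ and maps $X_e$ to $X_{e+1}$. Thus $\mu_{2m}$ preserves $T_m$ and acts on it by cyclic shifts of the coordinates.

\subsection{Complete intersections with prescribed homology}

\begin{prop}\label{prop:Z}
Let $W\subseteq T_m$ be a closed subset defined over $\QQ$, with $1\notin W$. There exist an integer $\nu\geq2$ and admissible data, in which $\tau$ is one of the variables $w$ and $g_1=\tau^{2m}-sq$, with the following properties. For small $\eps$, the set $Z$ maps to $X$, and:
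\begin{enumerate}[(a)]
\item for $L\in\TT(X^\circ)$, we have $H_\nu(Z^\circ,L)\neq0$ if and only if $L=L_t$ with $t\in W$;
\item for $\chi\in\TT(\DD)$, we have $H_{\nu-1}(Z,\chi)=H_\nu(Z,\chi)=0$, and if $\chi\neq1$, then $H_j(Z,\chi)=0$ for all $j$.
\end{enumerate}
\end{prop}

The proof starts from the usual linearization of polynomial equations, put in topological form.

\begin{lemma}\label{lem:pencil}
There exist nonempty connected finite simplicial complexes $K_+$, $K_-$, and $K_e\subseteq K_+\cap K_-$ for $e\in\ZZ/m$, such that the map
\[
  \Phi_t\colon\bigoplus_eH_1(K_e,\CC)\longrightarrow H_1(K_+,\CC)\oplus H_1(K_-,\CC),\qquad(v_e)\longmapsto\Big(\sum v_e,\ -\sum t_ev_e\Big),
\]
fails to be surjective exactly for $t\in W$.
\end{lemma}

\begin{proof}
Normalize $t_0=1$, and let $W$ be cut out by $p_1,\ldots,p_r\in\ZZ[\xi_1,\ldots,\xi_{m-1}]$ of degree at most $\delta$, where $\delta\geq1$. Let $M$ be the maximal torsion-free quotient of $\ZZ[\xi]_{\leq\delta}/\sum\ZZ p_j$. We define maps $a_e,b_e\colon M_e\to M$ as follows. For $e=0$, let $M_0=M$ and $a_0=b_0=\mathrm{id}$. For $e\neq0$, let $M_e=\ZZ[\xi]_{\leq\delta-1}$, with $a_e(h)=\xi_eh$ and $b_e(h)=h$.

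Choose finite connected graphs $\Gamma$ and $K_e$ with first homology $M$ and $M_e$. After subdividing $K_e$, we can realize $a_e$ and $b_e$ by simplicial maps $K_e\to\Gamma$. Let $K_+$ and $K_-$ be the simplicial mapping cylinders of the two resulting maps $\bigsqcup K_e\to\Gamma$, glued along $\bigsqcup K_e$. The dual of $\operatorname{coker}\Phi_t$ consists of the pairs of functionals $(\varphi,\psi)$ on $M\otimes\CC$ with $\varphi a_e=t_e\psi b_e$ for all $e$. These conditions say that $\varphi=\psi$ and $\varphi(\xi_eh)=t_e\varphi(h)$. So $\varphi$ is a multiple of evaluation at $t$. Evaluation at $t$ factors through $M$ if and only if $t\in W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Take the complexes of Lemma~\ref{lem:pencil}, number their vertices by $[n]$, and let $N$ and $\nu$ be as in Lemma~\ref{lem:polyhedral}. Introduce variables $z_v=(z_{v1},\ldots,z_{vN})$ for $v\in[n]$.

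\smallskip\noindent\emph{Step 1. An open set defined by inequalities.}
On $X\times\{\|z\|<\eps\}$, with the maximum norm, consider the conditions
\begin{align*}
  R_+&:\ |s^7|<\eps|x|,&R_e&:\ |s^{11}|<\eps|\tau^2-\omega_esx|,\\
  R_-&:\ |x|<\eps|s^7|,&Q_{vk}&:\ |s^3|<\eps|z_{vk}|.
\end{align*}
For $J\subseteq[n]$, let $Q_J$ be the disjunction of the $Q_{vk}$ with $v\in J$. Let $\Omega$ be the open set on which all of the following \emph{clauses} hold:
\[
  Q_J\vee R_-\ \ (J\notin K_+),\qquad Q_J\vee R_+\ \ (J\notin K_-),\qquad Q_J\vee R_+\vee R_-\vee R_e\ \ (e\in\ZZ/m,\ J\notin K_e).
\]

The conditions $R_+$ and $R_-$ exclude each other. Where neither holds, we have $|s|^8\leq|x|\leq|s|^6$, so the point has a label $e$. By Lemma~\ref{lem:pieces}(a), we then have $|\tau^2-\omega_esx|=O(|s|^{12})$, while $|\tau^2-\omega_{e'}sx|$ is at least a positive constant times $|s|^9$ for $e'\neq e$. So for small $\eps$, the condition $R_e$ fails there and all the other $R_{e'}$ hold.

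For $p\in X$, let $K(p)=K_\pm$ if $R_\pm$ holds at $p$, and otherwise let $K(p)=K_e$, where $e$ is the label of $p$. The preceding paragraph shows that
\[
  (p,z)\in\Omega\iff\{v:\|z_v\|\leq|s|^3/\eps\}\in K(p).
\]
Since $0<|s|^3/\eps<\eps$, a radial reparametrization of each $z_v$ gives a homeomorphism over $X$
\[
  \Omega\simeq\{(p,z)\,:\,p\in X,\ z\in\cZ(K(p))\}.
\]

\smallskip\noindent\emph{Step 2. Homology of $\Omega$.}
Let $\Omega_\pm$ be the preimage of $X_\pm$. Deform $X_+$ by moving $x$ radially, with $s$ fixed, until $|x|$ becomes $\max(|x|,|s|^6)$. No branch point is met, so this lifts to $X$. Along the deformation $K(p)$ can only grow, and $R_+$ is preserved. At the end $R_+$ holds everywhere. Hence the inclusion $\Omega_+\subseteq X_+\times\cZ(K_+)$ is a homotopy equivalence. The same holds for $\Omega_-$, using $\min(|x|,|s|^8)$, and for the loci $\tau\neq0$. Moreover,
\[
  \Omega_+\cap\Omega_-=\bigsqcup_eX_e\times\cZ(K_e).
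\]

The spaces in Lemma~\ref{lem:pieces}(b) have no twisted homology above degree $2$. By Lemma~\ref{lem:polyhedral} and the K\"unneth formula, the Mayer--Vietoris sequence therefore identifies $H_\nu(\Omega^\circ,L)$ with the cokernel of
\begin{equation}\label{eqn:MV}
  \bigoplus_eH_0(X_e,L)\otimes H_1(K_e)\longrightarrow\bigoplus_\pm H_0(X_\pm^\circ,L)\otimes H_1(K_\pm).
\end{equation}
If $L=L_t$, this map is $\Phi_t$. If $L$ is trivial on neither of $X_\pm^\circ$, the target is zero. If $L$ is trivial on exactly one of them, then it is trivial on every $X_e$, and \eqref{eqn:MV} is a component of $\Phi_1$, which is surjective since $1\notin W$. This proves (a) for $\Omega$.

The same computation for $\Omega$ with constant coefficients gives $H_{\nu-1}(\Omega,\CC)=0$ and $H_\nu(\Omega,\CC)=\operatorname{coker}\Phi_1=0$. For $\chi\neq1$, all homology groups of $X_\pm$ and $X_e$ with coefficients in $\chi$ vanish by Lemma~\ref{lem:pieces}(b), and hence so do those of $\Omega$. This proves (b) for $\Omega$.

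\smallskip\noindent\emph{Step 3. From inequalities to equations.}
Each clause is a disjunction of conditions $|\beta_j|<\eps|\alpha_j|$, where the polynomials $\alpha_j$, $\beta_j$ do not depend on $\eps$. Every $\beta_j$ is a power of $s$, except that $\beta_j=x$ for the condition $R_-$. For each clause, introduce new variables $u_j$ and the polynomial
\begin{equation}\label{eqn:clause}
  \prod_j\beta_j-\sum_ju_j\alpha_j\prod_{j'\neq j}\beta_{j'}.
\end{equation}
Let $g_1=\tau^{2m}-sq$, and let $g_2,\ldots,g_c$ be the polynomials \eqref{eqn:clause}. Put $w=(\tau,z,u)$. Define $\|(x,w)\|$ to be the maximum of $|x|/2$, $|\tau|/4$, $\|z\|$, and the sums $\sum_j|u_j|$, one for each clause. Then $Z$ maps to $X\times\{\|z\|<\eps\}$.

Fix a point of the latter space and a clause. If no $\beta_j$ vanishes, then \eqref{eqn:clause} vanishes if and only if $\sum u_j\alpha_j/\beta_j=1$. This has a solution with $\sum|u_j|<\eps$ if and only if $\max|\alpha_j/\beta_j|>1/\eps$, that is, if and only if the clause holds. If some $\beta_j$ vanishes, then $x=0$ and the clause contains $R_-$. In this case the clause holds, and the equation says that the variable attached to $R_-$ is zero.

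Thus the image of $Z$ is $\Omega$. Over $\Omega$, each polynomial \eqref{eqn:clause} is a nonconstant affine function of its own variables $u_j$. Since $dg_1\neq0$ on $X$, the data are admissible. Furthermore, $Z\to\Omega$ has convex fibers and admits continuous local sections. A partition of unity gives a global section, onto which $Z$ retracts along line segments. So $Z\to\Omega$ and $Z^\circ\to\Omega^\circ$ are homotopy equivalences, and Step~2 finishes the proof.
\end{proof}

\section{Jump loci of Milnor fibers}\label{s:main}

\subsection{The Structure Theorem}

\begin{thm}[Structure theorem]\label{thm:structure}
Let $f$ be a polynomial with connected Milnor fiber $F$, and let $V$ be an irreducible component of $\Sigma^i_k(F)$. Then $V=\chi\cdot S\cdot W$ for a torsion point $\chi$, a subtorus $S\subseteq\TT(F)$, and a closed subset $W\subseteq T_0$.
\end{thm}

Steps~1 and~2 below, and the use of Strassmann's theorem, are adapted from \cite[\S\S2--4]{EK}.

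\begin{proof}
\emph{Step 1. An integral generic point.}
The variety $V$ is defined over $\ov\QQ$. Choose a smooth point of $V(\ov\QQ)$, and an embedding $\ov\QQ\subseteq\ov\QQ_p$ for which this character takes unit values. Let $K$ be a finite extension of $\QQ_p$ over which the point and $V$ are defined. Near the point, $V(K)$ is a $K$-analytic manifold of dimension $\dim V$. By Baire's theorem, it contains a point $y\in\TT(F)(\cO_K)$ which lies on no proper closed subvariety of $V$ defined over $\ov\QQ$.

Take $\sigma$, $\alpha$, and the decomposition of Proposition~\ref{prop:galois}(b). Let $\mathcal B$ be a small closed rigid analytic polydisc around $0$ in $H^1(F,K)$, with respect to a basis of eigenvectors of $\sigma$. The exponential map identifies $\mathcal B$, $\sigma$-equivariantly, with an affinoid subgroup $U$ of $\TT(F)_K$. As $\TT(F)(\cO_K)$ is compact, we have $y^M\in U$ for some $M\geq1$. Let $[M]$ denote the $M$-th power map, and put $U'=[M]^{-1}(U)$ and $V'=[M](V)$. Since $[M]$ is finite, $U'$ is affinoid and $V'$ is closed.

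\smallskip\noindent\emph{Step 2. Invariance.}
The points of $U'$ are characters with unit values, and $\sigma$ permutes them. This action is analytic. Indeed, any $\gamma\in\widehat H$ can be written as $\gamma_0+M\gamma_1$ with $\gamma_0\in H_1(F,\ZZ)$ and $\gamma_1\in\widehat H$, and then
\[
  L(\gamma)=L(\gamma_0)\exp\langle\log L^M,\gamma_1\rangle
\]
is an analytic function of $L\in U'$. By Proposition~\ref{prop:galois}(a), $\sigma$ preserves $\Sigma^i_k(F)\cap U'$. This affinoid has finitely many irreducible components, and $V\cap U'$ is a union of some of them. Replacing $\sigma$ and $\alpha$ by suitable powers, we may assume that $\sigma$ preserves $V\cap U'$. It then preserves the image $V'\cap U$.

\smallskip\noindent\emph{Step 3. A coset through the generic point.}
Write $y^M=\exp(\xi_0+\xi_1+\xi_2)$, where $\sigma\xi_j=\alpha^j\xi_j$. Then $w_0=\exp(\xi_0)$ lies in $T_0$. Consider the analytic curve
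\[
  c(\beta)=\exp(\xi_0+\beta\xi_1+\beta^2\xi_2),\qquad|\beta|\leq1.
\]
By Step~2, we have $c(\beta)\in V'$ for the infinitely many values $\beta=\alpha^r$. A nonzero analytic function on a closed disc has finitely many zeros (Strassmann), so the whole curve lies in $V'$.

Let $S$ be the smallest subtorus whose Lie algebra, tensored with $K$, contains $\xi_1$ and $\xi_2$. The curve lies in $w_0S$, and we claim that it is Zariski dense there. A regular function on $w_0S\simeq S$ is a finite sum $\sum a_\lambda\lambda$ over distinct characters $\lambda$ of $S$. Its pullback along $c$ is
\[
  \sum_\lambda a_\lambda\exp\big(\beta\,d\lambda(\xi_1)+\beta^2\,d\lambda(\xi_2)\big).
\]
By the minimality of $S$, the pairs $(d\lambda(\xi_1),d\lambda(\xi_2))$ are distinct. In characteristic zero, exponentials of distinct polynomials without constant term are linearly independent. This proves the claim, and so $y^M\in w_0S\subseteq V'$.

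\smallskip\noindent\emph{Step 4. Conclusion.}
The set $\{v\in S\,T_0:vS\subseteq V'\}$ is a closed subset of $V'$ defined over $\ov\QQ$, and it contains $y^M$. By the choice of $y$, it equals $V'$. Thus $V'$ is $S$-invariant and contained in the torus $S\,T_0$. For dimension reasons, $V$ is an irreducible component of $[M]^{-1}(V')$. Since $S$ is connected, $V$ is $S$-invariant. Since $V$ is connected, it lies in $\chi\,S\,T_0$ for an $M$-torsion point $\chi$. Hence $V=\chi\cdot S\cdot W$ with $W=\chi^{-1}V\cap T_0$.
\end{proof}

\begin{cor}
If $F$ is connected and $W_0H^1(F,\QQ)=0$, then every $\Sigma^i_k(F)$ is linear.
\end{cor}

\subsection{The Realization Theorem}

\begin{thm}[Realization theorem]\label{thm:realization}
Let $m\geq2$, and let $W\subseteq T_m$ be a closed subset which is defined over $\QQ$, is invariant under cyclic shifts, and does not contain $1$. There exist a reduced polynomial with Milnor fiber $F$, an integer $i$, and an embedding of groups $T_m\hookrightarrow\TT(F)$ such that
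\[
  \Sigma^i_1(F)\setminus\{1\}=W.
\]
\end{thm}

\begin{proof}
Take $q$ as in \eqref{eqn:q} and $g_1,\ldots,g_c$ and $\nu$ as in Proposition~\ref{prop:Z}, and define $f$ by \eqref{eqn:f}. The factors of $f$ are $s$, $y_0$, and the forms $(x-a)y_0+\sum g_jy_j$ for $a\in A$. These forms are irreducible, because $x-a$ does not divide $g_1$, and no two of the factors are proportional. So $f$ is reduced.

By Proposition~\ref{prop:gysin}, we have $\TT(F)=\TT(C)$. Fix $L\neq1$ in this group. We first show that
\begin{equation}\label{eqn:Y}
  H_\nu(Y,L)=H_{\nu+1}(Y,L)=0.
\end{equation}
The projection $Y\to Z$ is a bundle with fiber $C_s$. It gives a spectral sequence $H_a(Z,\mathcal H_b)\Rightarrow H_{a+b}(Y,L)$, where $\mathcal H_b$, for $b=0,1$, is the local system on $\DD$ with stalks $H_b(C_s,L)$. Since $L\neq1$, the local system $\mathcal H_0$ is either zero or nontrivial of rank one. Hence $H_*(Z,\mathcal H_0)=0$ by Proposition~\ref{prop:Z}(b). The local system $\mathcal H_1$ is an iterated extension of local systems of rank one, so the same proposition gives $H_{\nu-1}(Z,\mathcal H_1)=H_\nu(Z,\mathcal H_1)=0$. This proves \eqref{eqn:Y}.

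Put $i=\nu+2c$. The space $\widetilde Z$ is defined over $Z$ by $\tau'^{\,2m}=\tau^{2m}\neq0$, so it is the disjoint union of the copies $\{\tau'=\gamma\tau\}$ of $Z^\circ$, for $\gamma\in\mu_{2m}$. Proposition~\ref{prop:gysin} and \eqref{eqn:Y} now give
\[
  H_i(F,L)\simeq H_\nu(\widetilde Z,L)\simeq\bigoplus_{\gamma\in\mu_{2m}}H_\nu(Z^\circ,\gamma^*L).
\]
By Proposition~\ref{prop:Z}(a) and the invariance of $W$, this is nonzero if and only if $L=L_t$ with $t\in W$. By duality, the embedding $t\mapsto L_t^{-1}$ has the required property.
\end{proof}

\begin{cor}\label{cor:every}
Let $V\subseteq(\CC^\times)^r$ be an irreducible closed subvariety defined over $\ov\QQ$. There exist a reduced polynomial with Milnor fiber $F$, an integer $i$, and an embedding of groups $(\CC^\times)^r\hookrightarrow\TT(F)$ such that the translate of $V$ by a point of order two is an irreducible component of $\Sigma^i_1(F)$.
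\end{cor}

\begin{proof}
Let $m=r+2$, and embed $V$ in $T_m$ by $v\mapsto(1:-1:v)$. Let $W$ be the union of all cyclic shifts of all Galois conjugates of the image. Then $1\notin W$, and all components of $W$ have the dimension of $V$. Now apply Theorem~\ref{thm:realization}.
\end{proof}

\begin{remark}
The monodromy of \eqref{eqn:f} is multiplication of $y$ by $\exp(\pi i/m)$. It has finite order and acts on $T_m$ by a cyclic shift, which is why $W$ has to be invariant. In particular, finiteness of the monodromy cannot replace the condition $W_0H^1(F,\QQ)=0$.
\end{remark}

\begin{remark}
If all jump loci of a space are linear, then $L$ and $L^{-1}$ have the same Betti numbers \cite[Theorem~1.2]{BWgerm}. This also fails for Milnor fibers: take $m=3$ and let $W$ be the orbit of $(1:1:2)$.
\end{remark}

\section{Surface singularities and the first cohomology}\label{s:surfaces}

The degree and the number of variables in Theorem~\ref{thm:realization} are large. We now show that nonlinearity is already visible on the fundamental group, in three variables. The method is a Mayer--Vietoris computation on a graph manifold; for characteristic varieties of graph manifolds, see \cite{ACM}.

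Fix $d\geq2$, and apply \S\ref{ss:covers} with $D=4d$ and
\[
  A=\{s\}\ \cup\ \{js^{2d+1}\pm s^{4d+1}:1\leq j<d\}\ \cup\ \{js^{2d+3}\pm s^{4d+3}:1\leq j\leq d\}.
\]
The polynomial $P(s,x,y)$ is reduced and defines a union of $4d+1$ smooth surfaces. For $d=2$ it is \eqref{eqn:example}.

\begin{thm}\label{thm:surface}
Let $F$ be the Milnor fiber of $P$. There exist an integer $k$ and a subtorus $S\simeq\{t\in(\CC^\times)^d:t_d=1\}$ of $\TT(F)$ such that
\[
  \Sigma^1_k(F)\cap S=\{1\}\ \cup\ \big\{(t_1+\cdots+t_d)(t_1^{-1}+\cdots+t_d^{-1})=4d^2\big\}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:C-is-F} we may replace $F$ with $C$, a cyclic cover of $U=\{(s,x)\in\DD\times\CC:q\neq0\}$.

\smallskip\noindent\emph{Step 1. Charts.}
In a coordinate $z=(x-a)/s^r$ we have $sq=s^h(\bar q(z)+O(s))$ for some integer $h$ and nonzero polynomial $\bar q$. We use the following coordinates, with $\bar q$ given up to a constant factor.
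\[
\begin{array}{l|c|c|c|l}
  \text{vertex}&a&r&h&\bar q\\\hline
  \ell_0&0&1&4d&z^{4d-2}(z-1)\\
  u&0&2d+1&8d^2&z^{2d}\prod_{j=1}^{d-1}(z-j)^2\\
  \ell_j\ (1\leq j<d)&js^{2d+1}&4d+1&8d^2+4d&z^2-1\\
  v&0&2d+3&8d^2+4d&\prod_{j=1}^{d}(z-j)^2\\
  \ell'_j\ (1\leq j\leq d)&js^{2d+3}&4d+3&8d^2+8d&z^2-1
\end{array}
\]
Every $h$ is divisible by $D$. The vertices form a tree with edges $\ell_0\to u$, $u\to\ell_j$, $u\to v$, and $v\to\ell'_j$. Along each edge, the two coordinates are related by $z-z_0=s^\lambda z'$, where $z_0$ is a root of $\bar q$ of some multiplicity $\mu$. For the four kinds of edges, $(\mu,\lambda)$ equals $(4d-2,2d)$, $(2,2d)$, $(2d,2)$, and $(2,2d)$. In all cases
\begin{equation}\label{eqn:gcd}
  \lambda\cdot\gcd(\mu,D)=D.
\end{equation}

Fix a small $\delta>0$, and then take $\eps$ much smaller. To an edge, attach the open set $\{|z-z_0|<\delta,\ |z'|>1/\delta\}\subseteq U$. To a vertex, attach the open set $\DD\times\Pi\subseteq U$, where $\Pi$ is obtained from the $z$-plane by removing the simple roots of $\bar q$, the discs $|z-z_0|\leq\delta/2$ for the outgoing edges, and the set $|z|\geq2/\delta$ if there is an incoming edge. These open sets cover $U$. The only nonempty intersections are those of an edge set with the sets of its two endpoints, and they are homotopy equivalent to the edge set.

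\smallskip\noindent\emph{Step 2. The pieces of $C$.}
On a vertex set, $sq/(s^h\bar q)$ is close to $1$ and so has a $D$-th root. Hence the preimage of this set in $C$ is $\DD\times\{\theta^D=\bar q(z),\ z\in\Pi\}$. It has two connected components for $u$ and $v$, and one for each of the leaves $\ell_j$, $\ell'_j$.

In the same way, the preimage of an edge set is given by $\theta^D=(z-z_0)^\mu$, and has $\gcd(\mu,D)$ components. By \eqref{eqn:gcd}, each component is obtained by extracting a root $\zeta=(z-z_0)^{1/\lambda}$. The function $\zeta'=s/\zeta$ satisfies $\zeta'^{\,\lambda}=1/z'$. The component has the homotopy type of a two-dimensional torus, and its first cohomology has the basis $d\log\zeta$, $d\log\zeta'$, with
\begin{equation}\label{eqn:node}
  d\log\zeta+d\log\zeta'=d\log s.
\end{equation}

Let $\Gamma$ be the graph whose vertices $p$ and edges $e$ are the components $C_p=\DD\times\Theta_p$ and $C_e$ just described. A generator of the deck group swaps the two lifts $u_\pm$ of $u$, swaps the two lifts $v_\pm$ of $v$, and permutes the lifts of each edge cyclically. So, with suitable labels, $u_+$ is joined to $v_+$ by $d$ edges, and likewise $u_-$ to $v_-$. Each of $\ell_0,\ldots,\ell_{d-1}$ is joined once to each of $u_\pm$, and each of $\ell'_1,\ldots,\ell'_d$ is joined once to each of $v_\pm$.

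\smallskip\noindent\emph{Step 3. Cohomology.}
The group $\pi_1(C)$ surjects onto $\pi_1(\Gamma)$. For $L\in\TT(\Gamma)\subseteq\TT(C)$, the Mayer--Vietoris sequence gives
\[
  0\to H^1(\Gamma,L)\to H^1(C,L)\to\bigoplus_pH^1(C_p,L)\xrightarrow{\ \partial\ }\bigoplus_eH^1(C_e,L).
\]
Trivialize $L$ at each vertex, and write a class on $C_p$ as $\omega_p+\varphi(p)\,d\log s$, with $\omega_p\in H^1(\Theta_p,\CC)$ and $\varphi(p)\in\CC$. Let $e$ join $p$ to $p'$, and let $t_e$ be the transport from $p'$ to $p$. Denote by $r_{e,p}$ the residue of $\omega_p$ at the end of $\Theta_p$ corresponding to $e$. Naming the parameters so that $\zeta$ belongs to $p$, the $e$-component of $\partial$ vanishes if and only if
\[
  r_{e,p}\,d\log\zeta+\varphi(p)\,d\log s=t_e\big(r_{e,p'}\,d\log\zeta'+\varphi(p')\,d\log s\big).
\]
By \eqref{eqn:node}, this is equivalent to
\[
  r_{e,p}=t_e\varphi(p')-\varphi(p),\qquad r_{e,p'}=t_e^{-1}\varphi(p)-\varphi(p').
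\]
So $\varphi$ determines all these residues. If $p$ is a leaf, then $\Theta_p$ has further ends over the simple roots of $\bar q$, and the $r_{e,p}$ can be prescribed freely. If $p$ is one of $u_\pm$, $v_\pm$, then all $2d$ ends of $\Theta_p$ correspond to edges, and the only constraint is $\sum_er_{e,p}=0$. It follows that
\begin{equation}\label{eqn:h1}
  \dim H^1(C,L)=\dim H^1(\Gamma,L)+\kappa-\operatorname{rank}(L),
\end{equation}
where $\kappa$ does not depend on $L$, and $\operatorname{rank}(L)$ is the rank of this system of four linear equations on $\varphi$.

Let $S\subseteq\TT(\Gamma)$ consist of the local systems with transports $t_1,\ldots,t_{d-1},t_d=1$ along the edges from $v_+$ to $u_+$, the same transports from $v_-$ to $u_-$, and transport $1$ along all other edges. The $t_j$ are monodromies along cycles, so they are coordinates on $S$. On $S$ the four equations are
\[
  2d\,\varphi(u_\pm)=\Big(\sum t_j\Big)\varphi(v_\pm)+\sum\varphi(\ell_j),\qquad
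  2d\,\varphi(v_\pm)=\Big(\sum t_j^{-1}\Big)\varphi(u_\pm)+\sum\varphi(\ell'_j).
\]
Replace each pair by its sum and difference. The two sums involve disjoint sets of leaves, and the differences involve no leaves. Therefore
\[
  \operatorname{rank}(L)=2+\operatorname{rank}\begin{pmatrix}2d&-\sum t_j\\-\sum t_j^{-1}&2d\end{pmatrix}.
\]
Finally, $\dim H^1(\Gamma,L)$ equals $-\chi(\Gamma)$ for $L\neq1$, and is larger by one for $L=1$. By \eqref{eqn:h1}, the theorem holds with $k=\kappa-\chi(\Gamma)-3$.
\end{proof}

\begin{cor}\label{cor:surface}
For $d=2$, the locus $\Sigma^1_k(F)$ is not linear. For $d=3$, it has an irreducible component which is not a translate of a subtorus. In both cases, $\pi_1(F)$ is not the fundamental group of a smooth quasi-projective variety, of a compact K\"ahler manifold, or of the complement of an analytic germ in a ball.
\end{cor}

\begin{proof}
The intersection of $S$ with a finite union of translates of subtori is again such a union, and the same is true for torsion translates. For $d=2$, the equation in Theorem~\ref{thm:surface} is $t_1^2-14t_1+1=0$, whose roots are not roots of unity. For $d=3$, it defines a dense open subset of the plane cubic
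\[
  (t_1+t_2+t_3)(t_1t_2+t_2t_3+t_3t_1)=36\,t_1t_2t_3.
\]
This cubic is smooth at its six points on the coordinate lines. It is smooth elsewhere too, because the nonzero critical values of $(\sum t_j)(\sum t_j^{-1})$ are $1$ and $9$. So it has genus one and is not a translate of a subtorus. The last assertion follows from \cite{BWqp,WangKahler,BWgerm}, since $\Sigma^1_k$ depends only on the fundamental group.
\end{proof}

\begin{remark}
The polynomials constructed here are reduced but reducible, and in degree one we obtain only special nonlinear loci. Our arguments do not decide whether Corollary~\ref{cor:every} holds for irreducible germs, or with $i=1$.
\end{remark}

\end{document}
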